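\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\ctau}{\tau^{(2)}}
\newcommand{\cnu}{\nu^{(2)}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$2$-covers of arbitrary Young diagrams, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Young diagram is \emph{wide} if each diagram made of some of its rows dominates its own conjugate. Aharoni, Berger, Guo and Kotlar associated a tripartite hypergraph with every Young diagram $Y$, and proved that its $2$-cover number is $|Y|$ exactly when $Y$ is wide. We determine this number for all $Y$: it is the largest size of a wide diagram contained in $Y$. The same formula holds for the $(d+1)$-partite version of the hypergraph for every $d\ge2$, although for $d\ge 3$ it fails for matchings, even fractional ones. The lower bound extends to lists and to matroids. We deduce that the question of these authors, whether the $2$-cover and $2$-matching numbers agree for all Young diagrams, is equivalent to the Wide Partition Conjecture.
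\end{abstract}

\section{Introduction}
Let $Y$ be a Young diagram with rows $r_1,\dots,r_m$ of lengths $a_1\ge\cdots\ge a_m\ge1$, and let $|Y|=\sum_i a_i$. For any diagram $Z$ we write $a_i(Z)$ and $b_i(Z)$ for the lengths of its $i$th row and $i$th column, a missing row or column having length $0$. A \emph{row-subdiagram} of $Y$ is obtained by deleting a set of whole rows. More generally, a Young diagram $W$ is \emph{contained} in $Y$, written $W\subseteq Y$, if $a_i(W)\le a_i(Y)$ for all $i$.

\begin{definition}
The \emph{deficiency} of $Y$ is
\[
\df(Y)=\max_{Z,\,p}\Big(\sum_{i=1}^p b_i(Z)-\sum_{i=1}^p a_i(Z)\Big),
\]
where $Z$ ranges over the row-subdiagrams of $Y$ and $p$ over the non-negative integers. The diagram $Y$ is \emph{wide} if $\df(Y)=0$, that is, if every row-subdiagram dominates its conjugate.
\end{definition}

\begin{definition}
The diagram $Y$ is \emph{Latin} if for every $i$ the numbers in $[a_i]=\{1,\dots,a_i\}$ can be arranged in the squares of $r_i$ so that no number appears twice in a column.
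\end{definition}

Reiner observed that Latin diagrams are wide, and Chow and Taylor proposed the converse. Both appear in the paper of Chow, Fan, Goemans and Vondr\'ak~\cite{chow}.

\begin{conjecture}[Wide Partition Conjecture]\label{conj:wpc}
Every wide Young diagram is Latin.
\end{conjecture}

This is the free matroid case of a conjecture that contains Rota's basis conjecture~\cite{rota}. It was proved for at most two distinct row lengths in~\cite{chow}, and for three by Allsop, Kotlar and Wanless~\cite{akw}. Further families are treated in~\cite{daugherty}, and a stronger conjecture is studied in~\cite{ct}. Aharoni, Berger, Guo and Kotlar~\cite{abgk} proved a dual statement, about covers, for all wide diagrams. Here we extend their theorem to all diagrams and to any number of sides.

\subsection{The hypergraphs and their covers}
We use the terminology of~\cite{az}. A \emph{$k$-cover} of a hypergraph $H$ is a family of $k$-sets such that each edge contains one of them. A \emph{$k$-matching} is a family of edges no two of which have $k$ common vertices. The least size of a $k$-cover is $\tau^{(k)}(H)$ and the greatest size of a $k$-matching is $\nu^{(k)}(H)$, so $\nu^{(k)}(H)\le\tau^{(k)}(H)$. Edges and pairs are written without braces.

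\begin{definition}
For $d\ge2$, the hypergraph $H_d(Y)$ has sides $R=\{r_1,\dots,r_m\}$ and $V_t=\{v_{t,1},\dots,v_{t,a_1}\}$ for $1\le t\le d$. Its edges are the sets
\[
r_i\,v_{1,x_1}\cdots v_{d,x_d}\qquad\text{with } i\in[m]\text{ and } x_1,\dots,x_d\in[a_i].
\]
\end{definition}

If $V_1$ is read as the set of columns and $V_2$ as the set of symbols, then $H_2(Y)$ is the hypergraph $H(Y)$ of~\cite{abgk}. Its $2$-matchings of size $|Y|$ are exactly the Latin fillings of $Y$.

\begin{theorem}[Aharoni, Berger, Guo and Kotlar~\cite{abgk}]\label{thm:abgk}
$\ctau(H_2(Y))=|Y|$ if and only if $Y$ is wide.
\end{theorem}

Our main result is the following min--max formula.

\begin{theorem}\label{thm:main}
For every Young diagram $Y$ and every $d\ge2$,
\[
\ctau(H_d(Y))=|Y|-\df(Y)=\max\{|W| : W\subseteq Y,\ W\text{ is wide}\}.
\]
\end{theorem}

A $2$-cover of $H_d(Y)$ is also a $2$-cover of $H_{d+1}(Y)$, so the lower bound becomes stronger as $d$ grows. For $d\ge3$ it cannot in general be certified by a $2$-matching, or even by a fractional one; see Remark~\ref{rem:frac}.

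The maximum in Theorem~\ref{thm:main} is attained greedily. Read the squares of $Y$ row by row, starting with the longest row and going from left to right in each row. Let $Y^\circ$ consist of the first $|Y|-\df(Y)$ squares.

\begin{theorem}\label{thm:core}
For every Young diagram $Y$, the diagram $Y^\circ$ is wide.
\end{theorem}

It is asked in \cite[Question~5.2]{abgk}, as a strengthening of Conjecture~\ref{conj:wpc}, whether $\cnu(H_2(Y))=\ctau(H_2(Y))$ for every $Y$. We do not settle either problem, but we show that they are the same.

\begin{corollary}\label{cor:equiv}
Conjecture~\ref{conj:wpc} holds if and only if $\cnu(H_2(Y))=\ctau(H_2(Y))$ for every Young diagram $Y$.
\end{corollary}

\subsection{Lists and matroids}
The lower bound needs much less than the product structure of $H_d(Y)$. Let $F$ be a hypergraph with finite sides $R,V_1,\dots,V_d$, whose edges have the form $e=v_0v_1\cdots v_d$ with $v_0\in R$ and $v_t\in V_t$. Suppose that each $V_t$ is the ground set of a matroid. For $1\le t\le d$, the \emph{list} $L_t(e)$ is the set of all $v\in V_t$ such that $v_0\cdots v_{t-1}v$ is contained in an edge of $F$. For a set $P$ of pairs, $N_P(v)$ is the set of neighbors of $v$ in the graph $P$.

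\begin{definition}
The hypergraph $F$ has \emph{shape} $Y$ if every $r_i$ lies in an edge, and all lists of all edges containing $r_i$ are independent sets of size $a_i$. A set $P$ of pairs \emph{spans} the edge $v_0v_1\cdots v_d$ if
\begin{equation}\label{eq:span}
v_t\in\spn\big(N_P(v_s)\cap V_t\big)\qquad\text{for some } 0\le s<t\le d.
\end{equation}
\end{definition}

If the matroids are free, then $H_d(Y)$ has shape $Y$, and a set of pairs spans all edges exactly when it is a $2$-cover.

\begin{theorem}\label{thm:lists}
Let $d\ge1$ and let $F$ have shape $Y$. If a set $P$ of pairs spans all edges of $F$, then $|P|\ge|Y|-\df(Y)$.
\end{theorem}

Section~\ref{sec:prelim} expresses the deficiency through rectangles and gives the upper bound in Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:core} in Section~\ref{sec:core}, and Theorems~\ref{thm:lists} and~\ref{thm:main} in Section~\ref{sec:lower}. Section~\ref{sec:final} contains the consequences for matchings and two examples. The proofs do not assume Theorem~\ref{thm:abgk}.

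\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Write $x^+=\max(x,0)$. For integers $p,q,\ell\ge0$ let
\[
g_{p,q}(\ell)=\big(\min(\ell,p)+\min(\ell,q)-\ell\big)^+=\min(\ell,\,p,\,q,\,p+q-\ell)^+,
\]
and let
\[
E_Y(p,q)=\sum_{i=1}^m g_{p,q}(a_i)-pq.
\]
\end{notation}

Both $g_{p,q}$ and $E_Y(p,q)$ are symmetric in $p$ and $q$. In the notation of~\cite{abgk}, $g_{p,q}(\ell)=\ell-\nu(\ell,[p]\times[q])$.

\begin{observation}\label{ob:g}\leavevmode
\begin{enumerate}
\item[(1)] $g_{p,q}(0)=0$ and $|g_{p,q}(\ell+1)-g_{p,q}(\ell)|\le1$.
\item[(2)] If $p\le q$, then $g_{p,q}(\ell)=\min(\ell,p,p+q-\ell)^+$. This equals $\min(\ell,p)$ for $\ell\le q$, and $(p+q-\ell)^+$ for $\ell>q$.
\item[(3)] $g_{p+1,q}(\ell)-g_{p,q}(\ell)$ is $1$ if $p<\ell\le p+q$, and is $0$ otherwise.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (1) and (2) follow from the second expression for $g_{p,q}$. For (3) use the first. If $\ell\le p$, it does not change when $p$ is increased. If $\ell>p$, it changes from $x^+$ to $(x+1)^+$, where $x=p-(\ell-q)^+$, and $x\ge0$ exactly when $\ell\le p+q$.
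\end{proof}

\begin{lemma}\label{lem:def}
$\df(Y)=\max_{p,q\ge0}E_Y(p,q)$.
\end{lemma}
\begin{proof}
Let $Z$ consist of the rows of $Y$ with indices in $I\subseteq[m]$. Then
\[
\sum_{i=1}^p b_i(Z)=\sum_{i\in I}\min(a_i,p)
\qquad\text{and}\qquad
\sum_{i=1}^p a_i(Z)=\min_{q\ge0}\Big(pq+\sum_{i\in I}(a_i-q)^+\Big).
\]
In the second identity, ``$\le$'' follows from $a\le q+(a-q)^+$, and equality holds at $q=a_{p+1}(Z)$. Therefore
\[
\df(Y)=\max_{p,q\ge0}\ \max_{I\subseteq[m]}\Big(\sum_{i\in I}\big(\min(a_i,p)-(a_i-q)^+\big)-pq\Big).
\]
The $i$th summand is $\min(a_i,p)+\min(a_i,q)-a_i$. The best $I$ selects the positive summands, so the inner maximum is $E_Y(p,q)$.
\end{proof}

The upper bound comes from the rectangular covers used in \cite[Section~3]{abgk}.

\begin{lemma}\label{lem:upper}
$\ctau(H_d(Y))\le|Y|-\df(Y)$ for every $d\ge2$.
\end{lemma}
\begin{proof}
Fix $p,q\ge0$ and take the pairs $v_{1,x}v_{2,y}$ with $x\le p$ and $y\le q$. There are at most $pq$ of them. For each $i$ with $g_{p,q}(a_i)>0$, add the pairs $r_iv_{1,x}$ with $p<x\le a_i$ and the pairs $r_iv_{2,y}$ with $q<y\le a_i$. For every other $i$, add the pairs $r_iv_{1,x}$ with $x\le a_i$. In both cases we have added $a_i-g_{p,q}(a_i)$ pairs, and all edges containing $r_i$ are covered. So $\ctau(H_d(Y))\le|Y|-E_Y(p,q)$, and Lemma~\ref{lem:def} applies.
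\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

Since $g_{p,q}$ is not monotone, shortening a row may increase $E_Y(p,q)$. The next lemma shows that the maximum of $E_Y$ is attained at a pair for which the shortest rows lie in the increasing range of $g_{p,q}$.

\begin{lemma}\label{lem:pair}
If $\df(Y)>0$, then there are $p,q$ with $E_Y(p,q)=\df(Y)$ such that at least two rows of $Y$ have length at most $\min(p,q)$. Moreover, $p$ and $q$ can be taken to be lengths of rows of $Y$.
\end{lemma}
\begin{proof}
If $E_Y(p,q)>0$, then $p,q\ge1$ and $pq<|Y|$. So among the pairs with $E_Y(p,q)=\df(Y)$ we can choose one with $p+q$ as large as possible. Let $n(x,y)$ be the number of rows with $x<a_i\le y$. By Observation~\ref{ob:g}(3) and the choice of the pair,
\[
n(p,p+q)-q=E_Y(p+1,q)-E_Y(p,q)\le-1.
\]
On the other hand, $g_{p,q}(\ell)$ is at most $p$ and vanishes for $\ell>p+q$. Hence
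\[
pq<\sum_i g_{p,q}(a_i)\le p\cdot n(0,p+q),
\]
and so $n(0,p+q)\ge q+1$. Subtracting, we get $n(0,p)\ge2$.

Finally, $E_Y(p,q)\ge E_Y(p-1,q)$ gives $n(p-1,p+q-1)\ge q>n(p,p+q)$, so some row has length $p$. The same arguments apply with $p$ and $q$ exchanged.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\df(Y)>0$, and let $Y^-$ be obtained by deleting the last square of $r_m$. Then $\df(Y^-)=\df(Y)-1$.
\end{lemma}
\begin{proof}
For all $p,q$ we have
\begin{equation}\label{eq:diff}
E_Y(p,q)-E_{Y^-}(p,q)=g_{p,q}(a_m)-g_{p,q}(a_m-1).
\end{equation}
By Observation~\ref{ob:g}(1) and Lemma~\ref{lem:def}, it follows that $\df(Y^-)\ge\df(Y)-1$.

The opposite inequality is clear if $\df(Y^-)=0$. Otherwise let $p,q$ be given by Lemma~\ref{lem:pair} for $Y^-$. Two rows of $Y^-$ have length at most $\min(p,q)$. One of them is an unaltered row of $Y$, so $a_m\le\min(p,q)$. Hence $g_{p,q}(\ell)=\ell$ for $\ell\le a_m$, and \eqref{eq:diff} gives
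\[
\df(Y)\ge E_Y(p,q)=E_{Y^-}(p,q)+1=\df(Y^-)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Apply Lemma~\ref{lem:step} $\df(Y)$ times. The resulting diagram is $Y^\circ$, and its deficiency is $0$.
\end{proof}

\section{The lower bound}\label{sec:lower}

By Theorem~\ref{thm:core} it will be enough to consider wide diagrams. For these we eliminate the sides $V_1,V_2,\dots$ one at a time, without increasing the number of pairs. The cost of each step is controlled by an inequality on unions of rectangles.

\subsection{Unions of rectangles}
In this section $[p]\times[q]$ is a set of ordered pairs of integers. The following lemma is the numerical content of Theorem~\ref{thm:abgk}. We include a short proof. The idea of cutting the union into strips comes from \cite[Section~4]{abgk}, where the strips correspond to the intervals $T_j$.

\begin{lemma}\label{lem:rect}
Let $Y$ be wide, and let $\mathcal R$ be a finite non-empty set of pairs of non-negative integers. Put
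\[
f(\ell)=\max_{(p,q)\in\mathcal R}g_{p,q}(\ell)
\qquad\text{and}\qquad
Q=\bigcup_{(p,q)\in\mathcal R}[p]\times[q].
\]
Then $\sum_{i=1}^m f(a_i)\le|Q|$.
\end{lemma}
\begin{proof}
We first change $\mathcal R$ in ways that preserve $f$ and do not increase $|Q|$.

\begin{claim}
We may assume that $p\le q$ for all $(p,q)\in\mathcal R$.
\end{claim}
\begin{proof}[Proof of the claim]
Reverse each pair with $p>q$, and let $Q^*$ be the new union. The function $f$ is unchanged. Let $K_t=\{(x,y)\in[t]\times[t]:\max(x,y)=t\}$. For $p\le q$, the intersection of $[p]\times[q]$ with $K_t$ is $K_t$ if $t\le p$, is $[p]\times\{t\}$ if $p<t\le q$, and is empty if $t>q$. For fixed $t$ these sets form a chain, so $Q^*\cap K_t$ is the intersection of $K_t$ with a single rectangle. This rectangle or its transpose lies in $Q$, and $K_t$ is symmetric. Thus $|Q^*\cap K_t|\le|Q\cap K_t|$, and summing over $t$ gives $|Q^*|\le|Q|$.
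\end{proof}

By Observation~\ref{ob:g}(2), we may now discard $(p,q)$ whenever another pair $(p',q')$ has $p'\ge p$ and $p'+q'\ge p+q$. When no more pairs can be discarded, the remaining ones can be numbered $(p_1,q_1),\dots,(p_k,q_k)$ so that
\[
p_1>\cdots>p_k\qquad\text{and}\qquad p_1+q_1<\cdots<p_k+q_k.
\]
In particular $q_1<\cdots<q_k$. Let $p_{k+1}=0$ and $w_h=p_h-p_{h+1}$, so that $0\le w_h\le q_h$. The strips $([p_h]\setminus[p_{h+1}])\times[q_h]$ are disjoint subsets of $Q$, and therefore
\begin{equation}\label{eq:area}
\sum_{h=1}^k w_hq_h\le|Q|.
\end{equation}

\begin{claim}\label{cl:strips}
$f(\ell)\le\sum_{h=1}^k g_{w_h,q_h}(\ell)$ for every $\ell\ge0$.
\end{claim}
\begin{proof}[Proof of the claim]
We bound $g_{p_j,q_j}(\ell)$ for each $j$, using Observation~\ref{ob:g}(2). If $\ell\le q_j$, then $\ell\le q_h$ for all $h\ge j$, and
\[
g_{p_j,q_j}(\ell)=\min\Big(\ell,\sum_{h\ge j}w_h\Big)\le\sum_{h\ge j}\min(\ell,w_h)=\sum_{h\ge j}g_{w_h,q_h}(\ell).
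\]
If $\ell>q_j$, let $t\ge j$ be the largest index with $q_t<\ell$. For $h>t$ we have $w_h\le p_t\le q_t<\ell\le q_h$, so $g_{w_h,q_h}(\ell)=w_h$. Hence
\[
g_{p_j,q_j}(\ell)=(p_j+q_j-\ell)^+\le(p_t+q_t-\ell)^+\le(w_t+q_t-\ell)^++\sum_{h>t}w_h=\sum_{h\ge t}g_{w_h,q_h}(\ell).\qedhere
\]
\end{proof}

As $Y$ is wide, Lemma~\ref{lem:def} gives $\sum_i g_{w_h,q_h}(a_i)\le w_hq_h$ for every $h$. Together with Claim~\ref{cl:strips} and \eqref{eq:area}, this proves the lemma.
\end{proof}

\subsection{Eliminating a side}
Each row will choose one vertex of $V_1$ and take over the pairs joining that vertex to the later sides. Several rows may choose the same vertex, so a pair may be copied many times. Lemma~\ref{lem:rect} shows that the total number of pairs nevertheless does not grow.

\begin{lemma}\label{lem:elim}
Let $Y$ be a non-empty wide diagram and let $d\ge2$. Suppose that $F$ has shape $Y$ and sides $R,V_1,\dots,V_d$, and that $P$ spans all its edges. Then there are a hypergraph $F'$ of shape $Y$ with sides $R,V_2,\dots,V_d$, and a set $P'$ of pairs spanning all edges of $F'$, such that $|P'|\le|P|$.
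\end{lemma}
\begin{proof}
Pairs inside a side play no role in \eqref{eq:span}, so assume that $P$ has none. Partition $P$ into the set $P_0$ of pairs joining $R$ to $V_1$, the set $P_1$ of pairs joining $V_1$ to $V_2\cup\dots\cup V_d$, and the set $P_2$ of pairs disjoint from $V_1$.

Let $A_i\subseteq V_1$ be the common first list of the edges containing $r_i$, and put
\[
B_i=A_i\setminus\spn\big(N_{P_0}(r_i)\big),\qquad p_i=|B_i|.
\]
The set $A_i\setminus B_i$ is independent and lies in the span of $N_{P_0}(r_i)$, so $a_i-p_i\le|N_{P_0}(r_i)|$. Thus
\begin{equation}\label{eq:P0}
\sum_{i=1}^m(a_i-p_i)\le|P_0|.
\end{equation}
If $B_i\ne\emptyset$, let $u_i$ be a vertex of $B_i$ of least degree in $P_1$, and let $q_i$ be this degree. If $B_i=\emptyset$, let $u_i$ be any vertex of $A_i$, and let $q_i=0$. Define
\[
F'=\{r_iv_2\cdots v_d : i\in[m],\ r_iu_iv_2\cdots v_d\in F\}.
\]
Every $r_i$ lies in an edge of $F'$, and the lists of $r_iv_2\cdots v_d$ in $F'$ are the lists $L_2,\dots,L_d$ of $r_iu_iv_2\cdots v_d$ in $F$. So $F'$ has shape $Y$.

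Let $P'=P_2\cup\{r_iv: i\in[m],\ v\in N_i\}$, where the set $N_i$ is chosen as follows. In each case we check that $P'$ spans the edges of $F'$ containing $r_i$.

\smallskip
{\bf Case I}: $B_i\ne\emptyset$ and $q_i<a_i$.

Take $N_i=N_{P_1}(u_i)$, which has size $q_i$. Let $e'=r_iv_2\cdots v_d\in F'$, and let $s<t$ satisfy \eqref{eq:span} for $P$ and the edge $r_iu_iv_2\cdots v_d$. Since $u_i\in B_i$, we have $(s,t)\ne(0,1)$, and hence $t\ge2$. If $s=1$, then $v_t\in\spn(N_i\cap V_t)\subseteq\spn(N_{P'}(r_i)\cap V_t)$. If $s\neq1$, then all pairs involved in \eqref{eq:span} belong to $P_2$. Either way $P'$ spans $e'$.

\smallskip
{\bf Case II}: $B_i=\emptyset$ or $q_i\ge a_i$.

Take $N_i\subseteq V_2$ to be the common second list of the edges of $F$ containing $r_iu_i$. It has size $a_i$, and every edge of $F'$ through $r_i$ contains a pair $r_iv$ with $v\in N_i$.

\smallskip
It remains to bound $|P'|$. We claim that for every $i$,
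\begin{equation}\label{eq:Ni}
|N_i|\le(a_i-p_i)+g_{p_i,q_i}(a_i).
\end{equation}
If $B_i=\emptyset$, both sides equal $a_i$. Otherwise $|N_i|=\min(a_i,q_i)$, and \eqref{eq:Ni} follows from the definition of $g_{p_i,q_i}$, because $\min(a_i,p_i)=p_i$.

Let $\delta_1\ge\delta_2\ge\cdots$ be the degrees in $P_1$ of the vertices of $V_1$. All $p_i$ vertices of $B_i$ have degree at least $q_i$, so $\delta_x\ge q_i$ for $1\le x\le p_i$. Hence every rectangle $[p_i]\times[q_i]$ lies in the set $\{(x,y):1\le x\le |V_1|,\ 1\le y\le\delta_x\}$, which has $|P_1|$ elements. By Lemma~\ref{lem:rect},
\begin{equation}\label{eq:P1}
\sum_{i=1}^m g_{p_i,q_i}(a_i)\le|P_1|.
\end{equation}
From \eqref{eq:P0}, \eqref{eq:Ni} and \eqref{eq:P1} we get $|P'|\le|P_2|+\sum_i|N_i|\le|P_2|+|P_0|+|P_1|=|P|$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lists} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
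First let $Y$ be wide and non-empty. By repeated use of Lemma~\ref{lem:elim} we may assume that $d=1$. Then for every $i$ the set $N_P(r_i)\cap V_1$ spans an independent set of size $a_i$, and so $|P|\ge\sum_ia_i=|Y|$.

Now let $Y$ be arbitrary. Delete from $F$ the rows that do not meet $Y^\circ$, together with their edges. Then, for $t=1,\dots,d$ in turn, shrink each $t$th list of an edge through $r_i$ to a subset of size $a_i(Y^\circ)$, deleting the edges that continue with a discarded element. What remains is a subhypergraph of shape $Y^\circ$, and $P$ spans all its edges. By Theorem~\ref{thm:core} and the first case, $|P|\ge|Y^\circ|=|Y|-\df(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\subseteq Y$ be wide. Then $H_d(W)$ is a subhypergraph of $H_d(Y)$. Theorem~\ref{thm:lists}, applied with free matroids, and Lemma~\ref{lem:upper} give
\[
|W|\le\ctau(H_d(W))\le\ctau(H_d(Y))\le|Y|-\df(Y).
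\]
By Theorem~\ref{thm:core} we may take $W=Y^\circ$, and then equality holds throughout.
\end{proof}

By Lemma~\ref{lem:pair}, to compute $\ctau(H_d(Y))$ it suffices to evaluate $E_Y(p,q)$ when $p$ and $q$ are row lengths. A similar restriction for testing wideness appears in \cite[Section~2]{akw}.

\section{Matchings, and the limits of the formula}\label{sec:final}

\begin{observation}\label{ob:latin}
If $Y^\circ$ is Latin, then $\cnu(H_2(Y))=\ctau(H_2(Y))$.
\end{observation}
\begin{proof}
A Latin filling of $Y^\circ$ is a $2$-matching of $H_2(Y)$. Its size is $|Y^\circ|=\ctau(H_2(Y))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
If Conjecture~\ref{conj:wpc} holds, then $Y^\circ$ is always Latin by Theorem~\ref{thm:core}, and Observation~\ref{ob:latin} applies. Conversely, as noted in~\cite{abgk}, if $Y$ is wide and $\cnu(H_2(Y))=\ctau(H_2(Y))$, then $\cnu(H_2(Y))=|Y|$, so $Y$ is Latin.
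\end{proof}

Known cases of the conjecture now carry over to diagrams that are not wide.

\begin{corollary}
If $Y$ has at most two distinct row lengths, at most five rows, or at most ten columns, then $\cnu(H_2(Y))=\ctau(H_2(Y))=|Y|-\df(Y)$.
\end{corollary}
\begin{proof}
The diagram $Y^\circ$ is wide, so it has no more rows than columns. In the three cases, respectively, it has at most three distinct row lengths, has at most five rows, or fits in a $10\times10$ square. Wide diagrams of the first kind are Latin by~\cite{akw,chow}. Those of the other two kinds are Latin by computer-assisted results of~\cite{chow}. Now apply Observation~\ref{ob:latin}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:lists} take $d=2$, and let $V_1$ be the set of columns with the free matroid. Suppose that each square of $r_i$ is given an independent list of size $a_i$ in the matroid on $V_2$. If some squares are filled from their lists so that the entries of each row and each column are distinct and independent, then the number of filled squares is at most $|P|$ for every $P$ spanning all edges. So Theorem~\ref{thm:lists} includes the covering version of the conjecture of Chow and Taylor for general matroids~\cite{chow}, which asks for a complete filling of a wide diagram when the lists are constant along rows.
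\end{remark}

\begin{remark}\label{rem:frac}
For $d\ge3$, even the fractional $2$-matching number can be smaller than the value in Theorem~\ref{thm:main}. Let $Y$ have rows of lengths $2$ and $1$. It is wide, so $\ctau(H_d(Y))=3$. Put weight $\frac13$ on $v_{s,1}v_{t,1}$ for $1\le s<t\le3$. For $1\le t\le3$, put weight $\frac19$ on $r_1v_{t,1}$ and weight $\frac49$ on $r_1v_{t,2}$. The edge through $r_2$ receives weight $1$. An edge through $r_1$ with exactly $j$ of $x_1,x_2,x_3$ equal to $1$ receives
\[
\tfrac13\tbinom j2+\tfrac19j+\tfrac49(3-j)\ge1.
\]
This is a fractional $2$-cover of total weight $\frac83$, so no fractional $2$-matching has weight more than $\frac83$.
\end{remark}

\begin{remark}
For $2\le k\le d$, the restrictions of the edges of $H_d(Y)$ to $R\cup V_1\cup\dots\cup V_{k-1}$ form a $k$-cover of size $\sum_ia_i^{k-1}$. Wideness makes this cover optimal for $k=2$, but not for $k=3$. Let $Y$ have rows of lengths $3,3,2$. The rows $132$, $321$, $21$ show that it is Latin, hence wide. In $H_3(Y)$ take the nine triples $v_{1,x}v_{2,y}v_{3,z}$ with $(x,y,z)\in[2]^3\cup\{(3,3,3)\}$. Every other point of $[3]^3$ has a coordinate in $[2]$ that is cyclically followed by a $3$. So adding the twelve triples $r_iv_{t,x}v_{t+1,3}$, with $i,x\in[2]$ and $t$ taken modulo $3$, gives a $3$-cover of size $21<3^2+3^2+2^2$.
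\end{remark}

\begin{question}
For $3\le k\le d$, which Young diagrams satisfy $\tau^{(k)}(H_d(Y))=\sum_ia_i^{k-1}$? Is $\tau^{(k)}(H_d(Y))$ independent of $d\ge k$, as it is for $k=2$?
\end{question}

\end{document}
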